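\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Convex minorants and the Legendre transform]
{Convex minorants of L\'evy processes and the Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez C\'azares and Mijatovi\'c
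that describes the convex minorant of an arbitrary L\'evy process by uniform
stick-breaking. The Legendre transform turns the theorem into an identity in
law between a supremum and a series of non-negative terms. This identity is
the iterate of a recursion, which we prove for walks by induction, merging the
steepest step with its successor. The proof needs no path transformation, no
separate treatment of ties and no convergence theory for piecewise linear
functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the stick-breaking
representation of the convex minorant of \emph{any} L\'evy process $X$
(Theorem~\ref{thm:main} in Section~\ref{sec:minorants}). Informally, if one
cuts $[0,T]$ by uniform stick-breaking and arranges the chords of $X$ over the
pieces in order of increasing slope, then the resulting function has the law
of the convex minorant. The theorem is due to Gonz\'alez C\'azares and
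Mijatovi\'c~\cite[Thm~11]{GM}, who derive from it much of the fluctuation
theory of L\'evy processes. In Section~\ref{sec:suprema} we state a dual form
of it, Theorem~\ref{thm:dual}, and read off the law of the extrema of $X$.
Both theorems are proved in Section~\ref{sec:minorants}.

For processes with diffuse marginals, the representation was found by Pitman
and Uribe Bravo~\cite[Thm~1]{PUB}. Their result also describes the excursions
above the minorant, and its proof draws on fluctuation theory. The proof
in~\cite{GM} covers all L\'evy processes and is the simplest earlier one that
we know. It first treats walks without ties, using the cyclic lemma and the
3214 path transformation of Abramson and Pitman~\cite{AP,APRU}. It then admits
ties by a perturbation, and finally takes the limit of the whole discrete
stick-breaking construction. Much of the work is caused by the sorting of the
faces, since a small change in their heights may change their order. This is
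handled by three approximation results for piecewise linear convex
functions~\cite[Lems~13~\&~14, Prop.~15]{GM} and a bound on the small faces
that is uniform in the discretisation.

The proof below dispenses with all of these tools, for three reasons. First,
the Legendre transform of a convex function with given faces is a \emph{sum}
over the faces, in which their order plays no role. Second, we take the limit
of a recursion that involves a \emph{single} stick, and iterate it only in
continuous time, so no uniform bound is needed. Third, for walks this
recursion follows from an induction on the number of steps
(Lemma~\ref{lem:induction}) that is indifferent to ties.

Several ingredients have a history. The link between the convex minorant of a
walk and random permutations goes back to Sparre Andersen~\cite{SA},
Spitzer~\cite{Spitzer}, Brunk~\cite{Brunk} and Goldie~\cite{Goldie};
see~\cite{BZ} for a recent analogue for valuations of convex hulls. The
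statements in Section~\ref{subsec:walks} are a form of this classical result,
and our contribution there is the inductive proof, which we have not seen
elsewhere. It combines the merging move of the pool-adjacent-violators
algorithm~\cite{ABERS}, also familiar from sticky particles~\cite{MMS}, with
the construction of a uniform permutation by insertion, as in the Chinese
restaurant process~\cite[Sec.~3.1]{Pitman}. The plan of splitting off one face
and iterating comes from~\cite{AP,PUB}, and a recursion of this kind for the
extrema was deduced from the representation in~\cite{GMU}. Studying a convex
hull through suprema in all directions, or under all drifts, is also
classical, see~\cite{SW,Groeneboom} and~\cite[Sec.~2.3]{GM}. No result of
these papers is used in our proofs.

\section{Suprema under all drifts: a stick-breaking identity}
\label{sec:suprema}

Throughout, $X=(X_t)_{t\ge0}$ is a real L\'evy process with c\`adl\`ag paths
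and $X_0=0$, and $T>0$ is fixed. Let $V_1,V_2,\ldots$ be iid uniform on
$(0,1)$ and independent of $X$. The uniform stick-breaking process
$(\ell_n)_{n\in\N}$ on $[0,T]$, its remainders and the corresponding
increments of $X$ are
\[
L_0\coloneqq T,\qquad
\ell_n\coloneqq V_nL_{n-1},\qquad
L_n\coloneqq L_{n-1}-\ell_n,\qquad
\xi_n\coloneqq X_{L_{n-1}}-X_{L_n},\qquad n\in\N.
\]
The sequence $L_n$ decreases and has mean $2^{-n}T$, so $L_n\to0$ and
$\sum_n\ell_n=T$ a.s. Moreover, $X_{T-}=X_T$ a.s., because
$X_T-X_{T-T/n}\eqd X_{T/n}\to0$. Write $x^+\coloneqq\max\{x,0\}$ and define
\begin{equation}
\label{eq:HG}
H_t(s)\coloneqq\sup_{u\in[0,t]}(su-X_u)
\qquad\text{and}\qquad
G(s)\coloneqq\sum_{n=1}^\infty(s\ell_n-\xi_n)^+,
\qquad s\in\R,\ t\ge0.
\end{equation}
For random functions of $s$, the symbol $\eqd$ means equality of all
finite-dimensional distributions.

\begin{thm}[Dual stick-breaking representation]
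\label{thm:dual}
For any L\'evy process $X$ and $T>0$, we have $\sum_n|\xi_n|<\infty$ a.s.\ and
$(H_T(s))_{s\in\R}\eqd(G(s))_{s\in\R}$.
\end{thm}

The proof is in Section~\ref{subsec:proof}. The following consequence is not
needed later. It is~\cite[Thm~1]{GM}, from which Spitzer's formulae, Rogozin's
criterion and the Wiener--Hopf factorisation are derived
in~\cite[Sec.~2]{GM}. Let $\ov X_T\coloneqq\sup_{t\in[0,T]}X_t$ and let
$\ov\tau_T$ be the first $t\in[0,T]$ with $\max\{X_t,X_{t-}\}=\ov X_T$, where
$X_{0-}\coloneqq0$.

\begin{cor}
For any L\'evy process $X$, we have
$(X_T,\ov X_T,\ov\tau_T)\eqd\sum_{n=1}^\infty
(\xi_n,\xi_n^+,\ell_n\1_{\{\xi_n>0\}})$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:dual} for $-X$, the functions
$s\mapsto\sup_{t\le T}(X_t+st)$ and $s\mapsto\sum_n(\xi_n+s\ell_n)^+$ have the
same law. Apply to both the map
$\phi\mapsto\big(\phi(k)-kT,\,\phi(0),\,k(\phi(0)-\phi(-1/k))\big)$ and let
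$k\to\infty$. The second function yields the series in the statement, by
dominated convergence. The first yields
\[
\Big(\sup_{t\le T}\{X_t-k(T-t)\},\ \ov X_T,\
\inf_{t\le T}\{t+k(\ov X_T-X_t)\}\Big)\to(X_T,\ov X_T,\ov\tau_T)\quad\text{a.s.}
\]
Here we used that $X_{T-}=X_T$, and that $X$ comes arbitrarily close to
$\ov X_T$ near $\ov\tau_T$ but is bounded away from it on $[0,t]$ for each
$t<\ov\tau_T$.
\end{proof}

\section{From suprema to convex minorants}
\label{sec:minorants}

\subsection{The law of the convex minorant (the main theorem)}

The convex minorant $C_T^x$ of a c\`adl\`ag function $x:[0,T]\to\R$ is the
pointwise supremum of all convex functions $c\le x$ on $[0,T]$.

\begin{thm}[{\cite[Thm~11]{GM}}]
\label{thm:main}
For any L\'evy process $X$ and $T>0$, the convex minorant $C_T^X$ has the same
law, in the space of continuous functions on $[0,T]$, as
\begin{equation}
\label{eq:F}
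\begin{gathered}
F(t)\coloneqq\sum_{n=1}^\infty\xi_n\min\{(t-a_n)^+/\ell_n,1\},
\qquad t\in[0,T],\qquad\text{where}\\
a_n\coloneqq\sum_{k=1}^\infty\ell_k\1_{\{\xi_k/\ell_k<\xi_n/\ell_n\}}
+\sum_{k=1}^{n-1}\ell_k\1_{\{\xi_k/\ell_k=\xi_n/\ell_n\}},\qquad n\in\N.
\end{gathered}
\end{equation}
Almost surely, $F$ is convex and piecewise linear: the intervals
$(a_n,a_n+\ell_n)\subset[0,T]$ are disjoint, have total length $T$, and over
the $n$-th of them $F$ has a linear face of length $\ell_n$ and
height~$\xi_n$.
\end{thm}

\noindent\underline{Plan of the proof.}
In Section~\ref{subsec:legendre} we check that $C_T^X$ and $F$ are the
Legendre transforms of $H_T$ and $G$, which reduces Theorem~\ref{thm:main} to
Theorem~\ref{thm:dual}. In Section~\ref{subsec:walks} we show that splitting
off one uniform stick preserves the law of the maximum of a walk, jointly for
all drifts. In Section~\ref{subsec:proof} we pass this recursion to $X$ and
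iterate it.

\subsection{Convex minorants and Legendre transforms}
\label{subsec:legendre}

For $\phi:\R\to\R$, put
\[
\phi^*(t)\coloneqq\sup_{s\in\R}\,(st-\phi(s)),\qquad t\in[0,T].
\]
As a supremum of affine functions, $\phi^*$ is convex and lower
semicontinuous. A finite convex function on $[0,T]$ is upper semicontinuous,
so $\phi^*$ is continuous whenever it is finite on $[0,T]$.

\begin{lem}
\label{lem:legendre}
{\normalfont(a)} If $x:[0,T]\to\R$ is c\`adl\`ag with $x_{T-}=x_T$, and
$\phi(s)\coloneqq\sup_{t\in[0,T]}(st-x_t)$, then $C_T^x=\phi^*$.

\noindent{\normalfont(b)} Let the numbers $\ell_n>0$ and $\xi_n\in\R$ satisfy
$\sum_n\ell_n=T$ and $\sum_n|\xi_n|<\infty$, and define $G$ and $F$
by~\eqref{eq:HG} and~\eqref{eq:F}. Then $F=G^*$, and $F$ has the properties in
the last sentence of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
(a) The highest line of slope $s$ below $x$ is $t\mapsto st-\phi(s)$. Hence
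$\phi^*$ is the supremum of all lines below $x$, and $\phi^*\le C_T^x$.
Equality holds on $(0,T)$, where the convex function $C_T^x$ has a supporting
line at every point. Let $t_0\in\{0,T\}$ and $\ve>0$. Since $x$ is bounded,
and continuous at $t_0$, the line $t\mapsto x_{t_0}-\ve-c|t-t_0|$ lies below
$x$ on $[0,T]$ for large $c$. Thus $\phi^*(t_0)\ge x_{t_0}\ge C_T^x(t_0)$.

(b) Order $\N$ by the slopes $\xi_n/\ell_n$, breaking ties by the index. Then
$a_n$ is the sum of the $\ell_k$ over all $k$ that precede $n$. So the
intervals $I_n\coloneqq(a_n,a_n+\ell_n)$ are disjoint, lie in $[0,T]$ in this
order, and cover it up to a null set. The weight
$w_n(t)\coloneqq\min\{(t-a_n)^+/\ell_n,1\}\in[0,1]$ is the fraction of $I_n$
lying to the left of $t$. Therefore $\sum_nw_n(t)\ell_n=t$ and
\[
st-F(t)=\sum_{n=1}^\infty w_n(t)(s\ell_n-\xi_n)\le G(s),
\qquad s\in\R,\ t\in[0,T].
\]
Equality holds if $t\in I_m$ and $s=\xi_m/\ell_m$, since then $w_n(t)=1$ when
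$s\ell_n>\xi_n$ and $w_n(t)=0$ when $s\ell_n<\xi_n$. Hence $G^*\le F$, with
equality on the dense set $\bigcup_mI_m$. Both functions are continuous, as
$G^*$ is finite and the series for $F$ converges uniformly. Thus $F=G^*$,
which is convex. Finally, on $I_m$ the weight $w_m$ rises linearly from $0$ to
$1$ and all other weights are constant, which gives a face of length $\ell_m$
and height $\xi_m$.
\end{proof}

\subsection{A recursion for random walks}
\label{subsec:walks}

We encode a segment of length $l>0$ and height $h\in\R$ by the increasing
function $f(s)=sl-h$, and call $f$ a \emph{step}. The root $h/l$ of $f$ is the
slope of the segment, and a sum of steps is a step. For a list of steps,
define the function
\[
M(f_1,\ldots,f_k)\coloneqq\max\{0,\ f_1,\ f_1+f_2,\ \ldots,\ f_1+\cdots+f_k\},
\]
where the maximum is pointwise in $s$. For the empty list, $M\coloneqq0$.

\begin{prop}
\label{prop:walk}
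Let $f_1,\ldots,f_n$ be exchangeable random steps and let $K$ be independent
of them and uniform on $\{0,\ldots,n-1\}$. Then
\[
M(f_1,\ldots,f_n)\eqd M(f_1,\ldots,f_K)+(f_{K+1}+\cdots+f_n)^+.
\]
\end{prop}

We shall realise $K$ as the number of steps that come before a marked one. Let
$f=(f_1,\ldots,f_n)$ be steps and let $\pi=(\pi_1,\ldots,\pi_n)$ be a uniform
random ordering of $\{1,\ldots,n\}$. Given a marked index $i$, define $K$ by
$\pi_{K+1}=i$. Call $\pi_1,\ldots,\pi_K$ the \emph{head} and
$\pi_{K+1},\ldots,\pi_n$ the \emph{tail}, and put
\[
A(f)\coloneqq M(f_{\pi_1},\ldots,f_{\pi_n}),\qquad
B_i(f)\coloneqq M(f_{\pi_1},\ldots,f_{\pi_K})
+(f_{\pi_{K+1}}+\cdots+f_{\pi_n})^+.
\]

\begin{lem}
\label{lem:induction}
For any deterministic steps $f_1,\ldots,f_n$ and any $i\in\{1,\ldots,n\}$, we
have $A(f)\eqd B_i(f)$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ both sides equal $f_1^+$. Let $n\ge2$ and
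relabel the steps so that $f_n$ is a steepest one, i.e.\ no step has a larger
root. Then, wherever $f_n$ is positive, so is every $f_j$. This gives two
rules for lists drawn from $f_1,\ldots,f_n$:
\begin{align}
\label{eq:merge}
M(\ldots,f_n,f_j,\ldots)&=M(\ldots,f_n+f_j,\ldots),\\
\label{eq:last}
M(\ldots,f_n)&=M(\ldots)+f_n^+.
\end{align}
Indeed, where $f_n\le0$, the partial sum ending with $f_n$ is at most the
previous one and may be omitted from the maximum, which gives both rules.
Where $f_n>0$, all steps are positive, so both sides of each rule equal the
sum of the whole list.

Generate $\pi$ by taking a uniform ordering $\sigma$ of $\{1,\ldots,n-1\}$ and
inserting $n$, independently, in one of $n$ equally likely places: just before
some $j<n$, or at the end. Let $f^0\coloneqq(f_1,\ldots,f_{n-1})$ and, for
$1\le j<n$, let $f^j$ be $f^0$ with $f_j$ replaced by $f_j+f_n$. For any
$i<n$, the values of $A(f)$, $B_i(f)$ and $B_n(f)$ are as follows, where the
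entries are computed with the ordering~$\sigma$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
\text{place of }n & A(f) & B_i(f) & B_n(f)\\ \hline
\text{just before }j\ne i & A(f^j) & B_i(f^j) & B_j(f^j)\\
\text{just before }i & A(f^i) & \quad B_i(f^0)+f_n^+\quad & B_i(f^i)\\
\text{at the end} & A(f^0)+f_n^+ & B_i(f^i) & A(f^0)+f_n^+
\end{array}
\]
The column of $A(f)$ restates~\eqref{eq:merge} and~\eqref{eq:last}. Consider
the column of $B_i(f)$. In the first row, $n$ and $j$ are either both in the
head, where~\eqref{eq:merge} applies, or both in the tail, which matters only
through its sum. In the second row, $n$ ends the head and~\eqref{eq:last}
applies. In the third, $n$ and $i$ are both in the tail. In the column of
$B_n(f)$ the tail starts with $n$. If $n$ has a successor, we may add $f_n$ to
that step and mark it instead; otherwise the tail consists of $n$ alone.

Each of the lists $f^0,\ldots,f^{n-1}$ has $n-1$ steps. By the induction
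hypothesis, replacing $B_i$ or $B_j$ by $A$ in an entry does not change its
law. Hence $A(f)$, $B_i(f)$ and $B_n(f)$ all have the same law, namely the
equal-weight mixture of the laws of $A(f^1),\ldots,A(f^{n-1})$ and
$A(f^0)+f_n^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Take $\pi$ independent of $f$. Conditioning on $f$,
Lemma~\ref{lem:induction} gives $A(f)\eqd B_1(f)$. By exchangeability,
$(f_{\pi_1},\ldots,f_{\pi_n})$ has the law of $f$ and is independent of $\pi$.
It is therefore independent of the length $K$ of the head, which is uniform on
$\{0,\ldots,n-1\}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:dual} and~\ref{thm:main}}
\label{subsec:proof}

Write $Y_t$ for the function $s\mapsto st-X_t$, so that
$H_t=\sup_{u\in[0,t]}Y_u$ and $G=\sum_n(Y_{L_{n-1}}-Y_{L_n})^+$.

\textbf{Step 1.} Fix $t>0$ and let $U$ be uniform on $(0,t)$ and independent
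of $X$. We claim that
\begin{equation}
\label{eq:recursion}
H_t\eqd H_U+(Y_t-Y_U)^+.
\end{equation}
Proposition~\ref{prop:walk}, applied to the iid steps $Y_{kt/n}-Y_{(k-1)t/n}$,
$1\le k\le n$, and to $K_n\coloneqq\lfloor nU/t\rfloor$, gives
\[
\max_{0\le k\le n}Y_{kt/n}
\eqd\max_{0\le k\le K_n}Y_{kt/n}+(Y_t-Y_{K_nt/n})^+.
\]
Let $n\to\infty$, so that $K_nt/n\to U$. The path of $X$ is right-continuous
and, having only countably many jumps, is a.s.\ continuous at $U$. Hence,
a.s.\ for every $s$, the three terms converge to $H_t$, $H_U$ and
$(Y_t-Y_U)^+$, respectively. This proves~\eqref{eq:recursion}.

\textbf{Step 2.} For $m\ge0$, let
$G_m\coloneqq\sum_{n=1}^m(Y_{L_{n-1}}-Y_{L_n})^+$. Condition on
$L_1,\ldots,L_m$. Then $L_{m+1}$ is uniform on $(0,L_m)$ and independent of
$X$. Moreover, $G_m$ is a function of the increments of $X$ after time $L_m$,
so it is independent of the pair $((X_u)_{u\le L_m},L_{m+1})$. We may
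therefore add $G_m$ to both sides of~\eqref{eq:recursion}, taken with $t=L_m$
and $U=L_{m+1}$, to get $H_{L_m}+G_m\eqd H_{L_{m+1}}+G_{m+1}$. Removing the
conditioning and using induction, we obtain
\[
H_T\eqd H_{L_m}+G_m\qquad\text{for all }m\ge0.
\]
As $m\to\infty$, a.s.\ for every $s$, we have $G_m(s)\uparrow G(s)\in[0,\infty]$
and, by the right-continuity of $X$ at zero, $H_{L_m}(s)\to0$. Thus
$H_T\eqd G$. In particular, $\sum_n(-\xi_n)^+=G(0)$ is a.s.\ finite, because
$H_T(0)$ is. The same argument for $-X$ shows that $\sum_n\xi_n^+<\infty$
a.s., and Theorem~\ref{thm:dual} follows.

\textbf{Step 3.} By Lemma~\ref{lem:legendre}, almost surely $C_T^X=H_T^*$ and
$F=G^*$, both functions are continuous, and $F$ has the stated faces. Since
$H_T$ and $G$ are $T$-Lipschitz in $s$, we may restrict the suprema to
rational $s$:
\[
C_T^X(t)=\sup_{s\in\Q}\,(st-H_T(s))
\qquad\text{and}\qquad
F(t)=\sup_{s\in\Q}\,(st-G(s)),\qquad t\in[0,T].
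\]
By Theorem~\ref{thm:dual}, the continuous processes $C_T^X$ and $F$ have the
same finite-dimensional distributions, and hence the same law in the space of
continuous functions on $[0,T]$. This proves Theorem~\ref{thm:main}.\qed

\begin{rem*}
The proof also covers any c\`adl\`ag process $X$ on $[0,T]$ with $X_0=0$ whose
increments over $n$ equal subintervals of $[0,T]$ are exchangeable for every
$n$. For such $X$, the increments over $n$ equal subintervals of $[0,t]$ are
exchangeable given $(X_u)_{u\in[t,T]}$: for rational $t/T$ refine the
partition, and for other $t$ approximate from the right. Step~1 then
gives~\eqref{eq:recursion} conditionally on $(X_u)_{u\in[t,T]}$, which
replaces the independence used in Step~2. When the paths are not piecewise
linear, a representation that includes the excursions was proved by Angtuncio
and Uribe Bravo~\cite{AUB}.
\end{rem*}

\end{document}
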